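\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\expect}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Lossless spin polarisation with round electron lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A round magnetic lens can act as a spin filter for electron Bessel beams, but its figure of merit is below $10^{-3}$. We show that a column of alternating magnetic and electrostatic round lenses can polarise the whole beam, with no vortex mask, aperture or laser. After $N$ lens pairs with electrostatic deflection $\alpha_0$ each, an unpolarised Gaussian beam has the polarisation $\sin^2(N\alpha_0/2)$, which reaches unity. This is the largest value that round lenses allow for the same summed deflection. With another sequence of coil polarities, the same lenses polarise any partially coherent beam as completely as desired, and the required deflection grows with the emittance at the optimal rate. The results hold for the Pauli equation including lens aberrations, with error terms that vanish at short wavelength. Typical parameters call for thousands of lenses.
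\end{abstract}

\maketitle

\section*{Introduction}

Free electrons can carry orbital angular momentum (OAM)~\cite{Bliokh2007,Uchida2010,Verbeeck2010}, and inhomogeneous fields can exchange it with the spin. In light optics this spin-to-orbital conversion (STOC) is the task of a $q$-plate~\cite{Marrucci2006}. For electrons it offers a way around the much debated objection of Bohr and Pauli to Stern-Gerlach separation~\cite{Mott1929,Batelaan1997}, and so a way to polarise the bright beam of a field emitter.

Karimi et al.~\cite{Karimi2012} combined a quadrupolar Wien filter with a vortex hologram and an iris. They calculated a polarisation of 97.5\,\% at a transmission of 55.5\,\%, not counting losses in the hologram. A design with magnetic multipoles followed~\cite{Karimi2014}. Both need a coherent beam and discard part of it. Other proposals rely on laser light. They include an interferometric beam splitter~\cite{Dellweg2017}, a near-field scheme giving almost pure spin states at 6\,\% of the incident brightness~\cite{Pan2023}, and the two-stage chip of Woodahl et al.~\cite{Woodahl2026}, which keeps all electrons and reaches about 70\,\% polarisation.

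Schattschneider and Grillo~\cite{SG2015} observed that an ordinary magnetic lens is already a STOC device. The spin follows the momentum, so a deflection $\alpha$ flips it with probability $\sin^2(\alpha/2)$. For a Bessel beam and a very small detector they estimated the figure of merit (FoM), i.e.\ the polarisation times the detected fraction. It is $3.5\times10^{-6}$ at 20~kV and a hundred times larger at 200~V. Gatalina and Baturin~\cite{Gatalina2026} have since derived the first-order mixing amplitudes of a general solenoid. They suggested that phase-matched magnetic edges could drive Rabi oscillations, from which mode selection would extract polarised electrons.

Here we raise the FoM of round lenses to unity and determine how much focusing this takes. Magnetic lenses alone turn out not to be enough, because they conserve helicity. Electrostatic lenses between them bend the rays without turning the spin, and then the small rotations can add up.

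Several ingredients have precedents. Resonances between spin precession and orbital motion are familiar in storage rings~\cite{Mane2005}, where they have been proposed for spin separation~\cite{Kreiser1988}. A Jaynes-Cummings coupling~\cite{JC1963} between spin and circular oscillator quanta occurs in the Dirac oscillator~\cite{Bermudez2007}. Polarising without loss, by a spin-dependent kick followed by a momentum-dependent spin rotation, was proposed for neutrons by Badurek, Rauch and Zeilinger~\cite{Badurek1980}. Their scheme, like the related one of Ref.~\cite{Woodahl2026}, uses time-dependent fields. To our knowledge, the realisation with static round lenses, its validity for arbitrary transverse coherence and the matching upper bounds are new.

\section*{Results}

Consider a column of $N$ units of length $\ell$. Each unit contains an electrostatic einzel lens followed by a magnetic lens, and on the axis the fields of different lenses do not overlap. We measure lengths in units of $\ell$ and velocities in units of the incident velocity. The small parameter is
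$$
\eps=(k\ell)^{-1/2},
$$
with $k$ the incident wave number. Our model is the Pauli equation with $g=2$,
\begin{equation}
i\eps^2\partial_t\Psi=H\Psi,\qquad
H=\tfrac12(-i\eps^2\nabla+{\bf A})^2+\Phi+\tfrac12\eps^2\,\bm\sigma\cdot{\bf B}.
\label{pauli}
\end{equation}
With ${\bf r}$ the transverse position and ${\bf A}$ azimuthal, round fields have the expansions
\begin{equation}
\Phi=\Phi_0-\tfrac14\Phi_0''r^2+O(r^4),\quad
{\bf A}=\kappa\,\hat{\bf z}\times{\bf r}+O(r^3),\quad
{\bf B}=2\kappa\,\hat{\bf z}-\kappa'{\bf r}+O(r^2).
\label{fields}
\end{equation}
The potential energy $\Phi_0(z)$ gives the axial velocity $v=\sqrt{1-2\Phi_0}$, and $\theta(z)=\int_0^z\kappa\,dz$ is the Larmor angle. The remainders contain the aberrations, which we do not assume to be corrected.

We call a column \emph{regular} if $N=O(1/\eps)$ and the following are bounded uniformly along it: the smooth axial fields and their derivatives, $1/v$, the constants in the remainders of Eq.~\ref{fields}, and the ray transfer matrices from the entrance. Its units may differ, and either lens may be missing.

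The beam is described in the scaled variables ${\bf X}={\bf r}/\eps$ and ${\bf Q}=-i\nabla_X$, so that a ray has the slope $\eps{\bf Q}$. It enters unpolarised, in the state $\rho\otimes\frac12\mathbb{I}$, where $\rho$ is any transverse density matrix with finite moments. Along the axis it is a pulse a few $\ell$ long at most, or a mixture of such pulses. The polarisation $p=\expect{\sigma_z}$ refers to the \emph{entire} outgoing beam. The constants in all error terms depend on $\rho$ and on the bounds just listed, but not on $\eps$.

In the Methods section we prove that for a regular column, up to a norm error $O(\eps)$, Eq.~\ref{pauli} reduces to the paraxial equation (cf.\ Ref.~\cite{Gatalina2026} for the magnetic part)
\begin{equation}
i\partial_zu=(H_0+\eps W)u,\quad
H_0=\frac{{\bf Q}^2+(\kappa^2-\frac12\Phi_0''){\bf X}^2}{2v}+\kappa(L_z+\sigma_z),\quad
W=-\frac{\kappa'}{2}\,\bm\sigma\cdot{\bf X}.
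\label{paraxial}
\end{equation}
We work in the interaction picture of $H_0$, in which only $W$ changes the state.

Now let all units be identical except for the sign of the coil current, and tune them by two conditions. Each magnetic lens has the Larmor angle $\pm\pi/2$, and
\begin{equation}
\delta_1\delta_2=f_e^2+f_m^2 .
\label{tuning}
\end{equation}
Here $f_e,f_m>0$ are the focal lengths of the two lenses, which may be thick. The two distances between facing focal points of neighbouring lenses are $\delta_1,\delta_2>0$. A tuned unit performs a Fourier transform in suitable canonical variables $\bm\xi,\bm\eta$, where $\bm\xi$ is proportional to the position in the first einzel lens.

Put ${\bf a}=(\bm\xi+i\bm\eta)/\sqrt2$. The operators $a_\pm^\dagger=(a_x^\dagger\pm ia_y^\dagger)/\sqrt2$ create quanta with OAM $\pm\hbar$. Their vacuum is the matched Gaussian beam, which every einzel lens deflects by the same rms angle $\alpha_0=O(\eps)$. In physical units,
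\begin{equation}
\alpha_0^2=\frac{2f_e+\delta_1+\delta_2}{k\,f_ef_m}.
\label{alpha0}
\end{equation}

A cell of four units acts as $e^{-iK}$ to leading order, and $K$ is selected by the polarities of the four coils. With $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$,
\begin{subequations}
\label{cells}
\begin{align}
(++++):\quad&K=-2i\alpha_0\,(\sigma_+a_-^\dagger-\sigma_-a_-),\label{cellJC}\\
(++--):\quad&K=-\alpha_0\,(\bm\sigma\times\bm\xi)_z,\label{cellX}\\
(++--)\ \mbox{after one extra $+$ unit}:\quad&K=-\alpha_0\,\bm\sigma\cdot\bm\eta .\label{cellQ}
\end{align}
\end{subequations}
The first is a Jaynes-Cummings coupling. The other two are $q$-plates with $q=1$, acting in conjugate planes. Repeating a cell $m=O(1/\eps)$ times gives $e^{-imK}$ with an error $O(\eps)$.

\medskip
\emph{(A) Coherent beams.} Take all polarities positive and let the incident state obey $a_-\psi=0$. This includes the Gaussian beam and the matched Laguerre-Gauss vortices with positive OAM and no radial node. By Eq.~\ref{cellJC}, up to $O(\eps)$,
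\begin{subequations}
\label{rabi}
\begin{align}
\psi\ket\uparrow&\to\psi\ket\uparrow,\\
\psi\ket\downarrow&\to\cos\frac{N\alpha_0}{2}\,\psi\ket\downarrow-\sin\frac{N\alpha_0}{2}\,a_-^\dagger\psi\ket\uparrow .
\end{align}
\end{subequations}
Spin up is left alone because there is no quantum for it to absorb. Spin down is flipped and emits one. For such a beam, or any mixture of such beams,
\begin{equation}
p=\sin^2\frac{N\alpha_0}{2}+O(\eps).
\label{pA}
\end{equation}
If $N$ is the integer nearest to $\pi/\alpha_0$, the remaining spin-down amplitude is $O(\eps)$, and so
\begin{equation}
{\rm FoM}=p=1-O\!\left(\frac{1}{k\ell}\right).
\label{FoM}
\end{equation}
The single-lens flip probability $\sin^2(\alpha/2)$ of Ref.~\cite{SG2015} has become the polarisation of the full beam, with $N\alpha_0$ in place of $\alpha$.

\medskip
\emph{(B) Partially coherent beams.} Fix a number $G>0$. Use $G/\alpha_0$ cells $(++--)$, then one $+$ unit, then $\pi/(4G\alpha_0)$ further cells $(++--)$, rounding both numbers to integers. Up to $O(\eps)$, the column performs
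\begin{equation}
U_2U_1,\qquad U_1=e^{\,iG(\bm\sigma\times\bm\xi)_z},\qquad U_2=e^{\,i\pi\bm\sigma\cdot\bm\eta/4G}.
\label{twoplates}
\end{equation}
The first plate gives a radial kick $\pm G$ whose sign depends on the spin. It sends all electrons onto a cone $|\bm\eta|\approx G$, with the spin locked at right angles to $\bm\eta$. The second plate turns this spin onto the optic axis. For \emph{every} incident $\rho$ we find, writing $s=|\bm\xi|$,
\begin{equation}
1-p\le\frac{\pi^2\Delta^2}{4G^2}+O(\eps),\qquad
\Delta^2=\Tr\,\rho\left[\bm\eta^2+\frac{\sin^2Gs}{s^2}-\frac{G\sin2Gs}{s}\right].
\label{pB}
\end{equation}
By dominated convergence, $\Delta^2/G^2\to0$ as $G\to\infty$. Any beam can therefore be polarised as completely as desired, by choosing first $G$ large and then $\eps$ small.

The usual model of a partially coherent source is the Gaussian Schell beam,
\begin{equation}
\rho=(1-x)^2\,x^{\,{\bf a}^\dagger\cdot{\bf a}},\qquad M=\frac{1+x}{1-x},\qquad 0\le x<1 .
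\label{schell}
\end{equation}
Its emittance is $M$ times the quantum limit, and its rms deflection per einzel lens is $\alpha=\alpha_0\sqrt M$. For $G=\gamma\sqrt M$ with $\gamma\ge1$,
\begin{equation}
1-p\le\frac{\pi^2}{4}\,\frac{3+2\ln\gamma}{\gamma^2}+O(\eps),\qquad
N\alpha=4\gamma M+\frac{\pi}{\gamma}+O(\eps).
\label{pSchell}
\end{equation}
For example, $\gamma=60$ gives $p>0.99$ for any $M$ once $\eps$ is small enough.

\medskip
\emph{(C) Upper bounds.} Take any regular column, tuned or not. Let $\alpha_n$ be the rms deflection of the beam in the $n$th einzel lens, calculated with ordinary spinless optics, and let $\Theta=\sum_n\alpha_n$. For every $\rho$ and $\Theta\le\pi$, the polarisation along any direction obeys
\begin{equation}
|p|\le\left[\sin\frac{\Theta}{2}+O(\eps)\right]^2 .
\label{bound1}
\end{equation}
Column (A) with a Gaussian beam has $\Theta=N\alpha_0$ and attains this bound. Complete polarisation thus costs a summed electrostatic deflection of exactly $\pi$. A purely magnetic regular column has $\Theta=0$ and gives only $p=O(\eps^2)$, however its edges are placed.

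For a Gaussian Schell beam, matched or not, and any spin-independent aperture, mode sorter or detector behind the column,
\begin{equation}
{\rm FoM}\le\sqrt{\frac{2}{M(M+1)}}\;\Theta+O(\eps).
\label{bound2}
\end{equation}
A fixed FoM therefore needs $\Theta$ to grow at least in proportion to $M$. By Eq.~\ref{pSchell}, column (B) achieves this growth.

\section*{Discussion}

Static round lenses can polarise an electron beam completely and without loss. The FoM tends to 1, compared with less than $10^{-3}$ for a single lens~\cite{SG2015}, about 0.5 for the Wien filter~\cite{Karimi2012} and about 0.7 for the laser-driven chip~\cite{Woodahl2026}. The small detector, which is the main obstacle in Ref.~\cite{SG2015}, is no longer needed. Column (B) also dispenses with a coherent source.

The entropy of the spin is passed on to the orbital motion. In column (A) a Gaussian beam leaves as an equal mixture of the Gaussian mode and a vortex mode. In column (B) it leaves as a hollow cone, with a considerably larger rms emittance.

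The price is the number of lenses. For 200~eV electrons, $f_e=f_m=0.1$~mm and $\delta_1=\delta_2$, Eq.~\ref{alpha0} gives $\alpha_0\approx0.8$~mrad and $N\approx3900$. This is a column of 2 to 3~m with solenoid fields near 1~T. By Eq.~\ref{bound1}, no regular column with the same deflection per einzel lens can have fewer of them. Deviations $\zeta$ of the axial fields or of the energy, including overlapping field tails, add an error $O(\zeta/\eps)$. Since $\eps\sim10^{-4}$ in this example, a monochromator would be required. The comparison above is therefore one between ideal performances, and we do not claim that the column is easier to build.

We have not evaluated the constants in the error terms for a specific lens, and the constant factor between Eqs.~\ref{pSchell} and~\ref{bound2} is large. Misalignment, space charge and relativistic corrections are not treated. The anomalous magnetic moment can be absorbed by retuning, as shown below. It remains open whether corrected lenses with larger deflections, or repeated passes between electron mirrors, can make the device compact.

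\section*{Methods}

All results are analytic. A mixed beam is represented by a purification, on whose auxiliary factor no operator acts, so that estimates for vectors also cover density matrices.

\subsection*{Spin rotation in one unit}

Write $\kappa(L_z+\sigma_z)=\kappa J_z+\kappa\sigma_z/2$ with $J_z=L_z+\sigma_z/2$. The propagator of $H_0$ is then
$$
{\cal U}(z)={\cal U}_{\rm osc}(z)\,e^{-i\theta J_z}e^{-i\theta\sigma_z/2},
$$
which is a spatial unitary times a spin rotation about the axis. The Heisenberg operators ${\bf X}(z),{\bf Q}(z)$ of the oscillator part ${\cal U}_{\rm osc}$ obey the ray equations in the Larmor frame.

For a complex linear combination ${\bf Z}$ of ${\bf X}$ and ${\bf Q}$, define
$$
\Sigma[{\bf Z}]=\sigma_+(Z_x-iZ_y)+{\rm h.c.}
$$
If ${\bf Z}$ is Hermitian, $\Sigma[{\bf Z}]=\bm\sigma\cdot{\bf Z}$ and $\Sigma[i{\bf Z}]=(\bm\sigma\times{\bf Z})_z$. Since $W$ commutes with $J_z$, the state $\phi={\cal U}^\dagger u$ obeys
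\begin{equation}
i\partial_z\phi=\eps W_I\phi,\qquad W_I=\Sigma\!\left[-\tfrac12\kappa'e^{i\theta}{\bf X}(z)\right].
\label{WI}
\end{equation}

Inside a magnetic lens $v=1$, ${\bf X}'={\bf Q}$ and ${\bf Q}'=-\kappa^2{\bf X}$. Hence
$$
\frac{d}{dz}\left[e^{i\theta}({\bf Q}-i\kappa{\bf X})\right]=-i\kappa'e^{i\theta}{\bf X},
$$
and $W_I$ integrates over the lens to the change of $\Sigma[-\frac i2e^{i\theta}{\bf Q}]$. This is the paraxial form of helicity conservation. Across the einzel lens of unit $n$, $W_I$ vanishes and $\theta$ keeps its value $\theta_n=\theta(n)$, while ${\bf Q}$ changes by an amount $\Delta{\bf Q}_n$. Therefore
\begin{equation}
\int_n^{n+1}W_I\,dz=F_{n+1}-F_n+E_n,\qquad
F_n=\Sigma\!\left[-\tfrac i2e^{i\theta_n}{\bf Q}(n)\right],\quad
E_n=\Sigma\!\left[\tfrac i2e^{i\theta_n}\Delta{\bf Q}_n\right].
\label{telescope}
\end{equation}
Only the electrostatic terms $E_n$ can accumulate.

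We also need control of the beam size. Let $\|\phi\|_j=\|\Lambda^{j}\phi\|$ with $\Lambda=[({\bf X}^2+{\bf Q}^2)/2]^{1/2}$. In a regular column $W_I$ is linear in the ladder operators of $\Lambda^2$, with bounded coefficients. Thus $\|W_I\phi\|_j\le C\|\phi\|_{j+1}$ and $\|[\Lambda^j,W_I]\phi\|\le C\|\phi\|_j$, where $C$ denotes constants independent of $\eps$. As $W_I$ is Hermitian, $d\|\phi\|_j/dz\le C\eps\|\phi\|_j$, and
\begin{equation}
\|\phi(z)\|_j\le e^{C\eps z}\,\|\phi(0)\|_j .
\label{moments}
\end{equation}
All moments of $\phi$ stay bounded along the column. So do those of $u$, because the ray matrices are bounded.

The same argument applies to the unitaries generated by $F_n$ and $E_n$. Integrating the equation of motion twice then shows that each such unitary, and the propagator of a bounded number of units, equals its first-order expansion in $\eps$ up to an error $C\eps^2\|\phi\|_2$.

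\subsection*{Tuned cells}

Between its principal planes, each lens has the matrix of a thin lens. The principal planes of neighbouring lenses are separated by $d_j=f_e+f_m+\delta_j$. The ray matrix $T$ from one einzel lens to the next does not depend on the coil polarity, and
$$
\Tr\,T=2-(d_1+d_2)\left(\frac1{f_e}+\frac1{f_m}\right)+\frac{d_1d_2}{f_ef_m}
=\frac{\delta_1\delta_2-f_e^2-f_m^2}{f_ef_m},\qquad
T_{12}=d_1+d_2-\frac{d_1d_2}{f_m}.
$$
Eq.~\ref{tuning} thus gives $\Tr\,T=0$, hence $T^2=-1$, and
$$
T_{12}=-\beta,\qquad\beta=\frac{f_e}{f_m}(2f_e+\delta_1+\delta_2)>0 .
$$
Such units exist. A uniform solenoid with Larmor angle $\pi/2$ has $f_m=1/\kappa$, and $f_m$ stays positive when the edges are slightly smoothed. A weak einzel lens has an arbitrarily large positive $f_e$. With $\delta_1=\delta_2$ the spacings then exceed the lengths of the lenses.

Let ${\bf X}_n$ be the height of the incoming ray in the object principal plane of einzel lens $n$, so that $\Delta{\bf Q}_n=-{\bf X}_n/f_e$. Define $\bm\xi={\bf X}_0/\sqrt\beta$ and $\bm\eta=-{\bf X}_1/\sqrt\beta$. From $T_{12}=-\beta$ we get $[\xi_j,\eta_l]=i\delta_{jl}$. From $T^2=-1$, the sequence $\bm\xi_n={\bf X}_n/\sqrt\beta$ runs periodically through $\bm\xi,-\bm\eta,-\bm\xi,\bm\eta$. Consequently
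$$
\eps E_n=\Sigma\!\left[-\tfrac i2\alpha_0\,e^{i\theta_n}\bm\xi_n\right],\qquad\alpha_0=\eps\sqrt\beta/f_e ,
$$
which is Eq.~\ref{alpha0}.

Over each cell of Eq.~\ref{cells}, both ${\bf Q}(n)$ and $e^{i\theta_n}$ return to their initial values. The terms $F_n$ in Eq.~\ref{telescope} cancel, and $K=\eps\sum E_n$. The three sums are
$$
\begin{array}{l|c|c|c}
\mbox{cell}&e^{i\theta_n}&\bm\xi_n&\sum e^{i\theta_n}\bm\xi_n\\ \hline
(++++)&1,\;i,\;-1,\;-i&\bm\xi,\,-\bm\eta,\,-\bm\xi,\,\bm\eta&2(\bm\xi-i\bm\eta)\\
(++--)&1,\;i,\;-1,\;i&\bm\xi,\,-\bm\eta,\,-\bm\xi,\,\bm\eta&2\bm\xi\\
(++--)\ \mbox{after}\ +&i,\;-1,\;-i,\;-1&-\bm\eta,\,-\bm\xi,\,\bm\eta,\,\bm\xi&-2i\bm\eta
\end{array}
$$
Using $\bm\xi-i\bm\eta=\sqrt2\,{\bf a}^\dagger$ in the first row, we obtain Eqs.~\ref{cells}.

Let $V$ be the propagator of Eq.~\ref{WI} over one cell. It is the same for all cells of a run, and $\|(V-e^{-iK})\phi\|\le C\eps^2\|\phi\|_2$. In the identity
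$$
V^m-e^{-imK}=\sum_{j=0}^{m-1}e^{-i(m-1-j)K}\,(V-e^{-iK})\,V^j
$$
every term applied to $\phi$ is $O(\eps^2)$, by Eq.~\ref{moments}. The total error is $O(m\eps^2)=O(\eps)$. A bounded number of extra units, and the rounding of $m$, change the state by $O(\eps)$ as well. This proves Eqs.~\ref{rabi} and~\ref{twoplates}.

\subsection*{Two $q$-plates in conjugate planes}

Introduce the rotated Pauli matrices $\tau_x=\sigma_y$, $\tau_y=-\sigma_x$, $\tau_z=\sigma_z$, and put $D=\bm\tau\cdot\bm\eta$. In polar coordinates $(s,\varphi)$ of $\bm\xi$,
$$
U_1=\cos Gs-i\tau_s\sin Gs,\qquad U_2=\exp\!\left[-\frac{i\pi}{4G}(\tau_y\eta_x-\tau_x\eta_y)\right],
$$
where $\tau_s$ and $\tau_\varphi$ denote the radial and azimuthal components of $\bm\tau$.

At fixed $\bm\eta$, the eigenspinors of $D$ with eigenvalues $d=\pm|\bm\eta|$ are tilted from the axis towards $\bm\eta$ by $\pm\pi/2$. The operator $U_2$ increases this tilt by $\pi|\bm\eta|/2G$. Their spin-down amplitudes then have the modulus
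$$
\left|\sin\frac{\pi(|\bm\eta|\pm G)}{4G}\right|\le\frac{\pi|d+G|}{4G}.
$$
We expand $U_1\phi$ in the two eigenspinors, use $|b+c|^2\le2|b|^2+2|c|^2$ and integrate over $\bm\eta$. The final spin-down probability obeys
\begin{equation}
w_\downarrow\le\frac{\pi^2}{8G^2}\,\|(D+G)U_1\phi\|^2 .
\label{wdown}
\end{equation}

Next, $\partial_sU_1=-iG\tau_sU_1$ and $\partial_\varphi U_1=-i\tau_\varphi\sin Gs$. With $D=-i\tau_s\partial_s-i\tau_\varphi s^{-1}\partial_\varphi$ this gives
$$
(D+G)U_1\phi=\sum_{j=x,y}\tau_jU_1\eta_j\phi-\frac{\sin Gs}{s}\,\phi .
$$
We average the squared norm over the incident spin, using $\frac12\Tr(U_1^\dagger\tau_j\tau_lU_1)=\delta_{jl}$ and $\frac12\Tr(\tau_jU_1)=-i(\xi_j/s)\sin Gs$. With $\nu(\bm\xi)$ the incident density, the average is
\begin{equation}
\Delta^2=\expect{\bm\eta^2}+\int\frac{\sin^2Gs}{s^2}\,(\nu+s\,\partial_s\nu)\,d^2\xi .
\label{Delta}
\end{equation}
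An integration by parts in $s$ gives the form in Eq.~\ref{pB}. The inequality there follows from Eq.~\ref{wdown}, since $1-p=2w_\downarrow$.

For the beam of Eq.~\ref{schell}, $\expect{\bm\eta^2}=M$ and $\nu=e^{-s^2/M}/\pi M$, so that $\partial_s\nu\le0$. Splitting the remaining integral at $s=1/G$ and $s=\sqrt M$,
$$
\Delta^2\le M+\frac2M\int_0^\infty\frac{\sin^2Gs}{s}\,e^{-s^2/M}ds
\le M+\frac2M\left[\frac12+\ln(G\sqrt M)+\frac12\right].
$$
For $G=\gamma\sqrt M$ and $\gamma,M\ge1$ we have $(1+\ln\gamma M)/M^2\le1+\ln\gamma$. Together with $N=4G/\alpha_0+\pi/(G\alpha_0)+O(1)$, this gives Eq.~\ref{pSchell}.

\subsection*{Upper bounds}

Let $V_n$ be the propagator of Eq.~\ref{WI} over unit $n$, and put $\tilde V_n=e^{i\eps F_{n+1}}V_ne^{-i\eps F_n}$. The propagator of the column is
\begin{equation}
U=e^{-i\eps F_N}\,\tilde V_{N-1}\cdots\tilde V_0\,e^{i\eps F_0},
\label{product}
\end{equation}
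and Eq.~\ref{telescope} gives $\tilde V_n\phi=\phi-i\eps E_n\phi+O(\eps^2)$. For a unitarily invariant distance,
$$
{\rm dist}(V'V''\phi,\phi)\le{\rm dist}(V'\phi,\phi)+{\rm dist}(V''\phi,\phi).
$$
Each factor in Eq.~\ref{product} therefore needs to be applied only to the \emph{incident} state.

For Eq.~\ref{bound1} we use the angle $\arccos|\expect{\phi|\phi'}|$ as the distance, in the manner of Mandelstam and Tamm~\cite{MT1945}. The two components of $\Delta{\bf Q}_n$ commute, so $E_n^2=\frac14\Delta{\bf Q}_n^2$ and $\|\eps E_n\phi\|=\alpha_n/2$ for any incident spin. The factor $\tilde V_n$ thus moves $\phi$ by an angle of at most $\alpha_n/2+O(\eps^2)$. The two end factors contribute $O(\eps)$, so the angle between $U\phi$ and $\phi$ is at most $\Theta/2+O(\eps)$.

States with reversed spin are orthogonal to $\phi$. The spin-flip probability $w$ is therefore at most $[\sin(\Theta/2)+O(\eps)]^2$, for any quantisation axis. Now write the unpolarised beam as an equal mixture of the two spin directions along that axis. One half ends with a polarisation of at most $1$, the other with $2w-1$. Hence $p\le w$, and reversing the axis gives Eq.~\ref{bound1}.

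For Eq.~\ref{bound2} we use the trace norm $\|\cdot\|_{\rm tr}$. Let $\rho_0=\rho\otimes\frac12\mathbb I$. A spin-independent detector is a spatial operator $0\le\Pi\le1$, and $\Tr(\rho_0\Pi\sigma)=0$ for every spin component $\sigma$. Thus
$$
{\rm FoM}=|\Tr(U\rho_0U^\dagger\Pi\sigma)|\le\|U\rho_0U^\dagger-\rho_0\|_{\rm tr}
\le\sum_n\|[\eps E_n,\rho_0]\|_{\rm tr}+O(\eps).
$$
Choose ladder operators in which the beam has the form of Eq.~\ref{schell}. Then $\Delta{\bf Q}_n=c\,{\bf a}+\bar c\,{\bf a}^\dagger$ for some number $c$, and
$$
\alpha_n^2=2\eps^2|c|^2M,\qquad\Delta Q_{n,x}-i\Delta Q_{n,y}=\sqrt2\,(c\,a_++\bar c\,a_-^\dagger).
$$
We have $[a_\pm,\rho]=-(1-x)\rho\,a_\pm$ and
$$
\|\rho\,a_\pm\|_{\rm tr}=\expect{(a_\pm a_\pm^\dagger)^{1/2}}\le\expect{a_\pm a_\pm^\dagger}^{1/2}=(1-x)^{-1/2}.
$$
The commutators of $\rho$ with $a_\pm$ and $a_\pm^\dagger$ thus have trace norm at most $\sqrt{1-x}$, and
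$$
\|[\eps E_n,\rho_0]\|_{\rm tr}\le\sqrt2\,\eps|c|\sqrt{1-x}=\alpha_n\sqrt{\frac{2}{M(M+1)}} .
$$
Summation over $n$ proves Eq.~\ref{bound2}.

\subsection*{Aberrations and the full Pauli equation}

It remains to justify Eq.~\ref{paraxial} over $N\sim1/\eps$ units. Let $u$ solve it, and let $t_0(z)=\int_0^zdz/v$ be the time of flight. Take a smooth envelope $\chi$ supported in $[1,2]$, with $\int|\chi|^2=1$, and set
\begin{equation}
\Psi_{\rm a}=\frac{\chi(t-t_0(z))}{\eps\sqrt v}\,
\exp\!\left[\frac{i}{\eps^2}\left(\int_0^zv\,dz-\frac t2\right)\right]u(z,{\bf r}/\eps).
\label{ansatz}
\end{equation}
This pulse is normalised. It lies in front of the column at $t=0$ and behind it at $t_1=t_0(N)+3$.

Apply $H-i\eps^2\partial_t$ and drop the common factor $\eps^{-1}\exp[\cdots]$. The terms of order $\eps^0$ cancel because $v^2/2+\Phi_0=1/2$. The terms $\eps^2\chi'$ cancel because $t_0'=1/v$. The other terms of order $\eps^2$ and $\eps^3$ are
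$$
\eps^2\sqrt v\,\chi\,(-i\partial_z+H_0+\eps W)u=0 .
$$
What is left is $-\frac12\eps^4\partial_z^2(\chi u/\sqrt v)$ and the contributions of the remainders in Eq.~\ref{fields}. The remainder of $\Phi$ is $O(\eps^4|{\bf X}|^4)$. That of ${\bf A}$ is $O(\eps^3|{\bf X}|^3)$ and azimuthal, so it multiplies only transverse momenta, which are of order $\eps$. That of ${\bf B}$ is $O(\eps^2|{\bf X}|^2)$ and carries a prefactor $\eps^2$.

Expressing $\partial_z^2u$ through Eq.~\ref{paraxial}, we find that the residual has a norm of at most $C\eps^4\sup_z\|u\|_6$. By Eq.~\ref{moments} this is $O(\eps^4)$. Let $\Psi$ be the exact solution with $\Psi(0)=\Psi_{\rm a}(0)$. Duhamel's formula and unitarity give
\begin{equation}
\|\Psi(t_1)-\Psi_{\rm a}(t_1)\|\le\eps^{-2}\,t_1\,O(\eps^4)=O(\eps).
\label{duhamel}
\end{equation}
The map from $\phi(N)$ to $\Psi_{\rm a}(t_1)$ is a spatial isometry times a spin rotation about the axis. All amplitudes and bounds derived above therefore hold for $\Psi$, up to a further error $O(\eps)$.

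Finally, suppose that the true $\Phi_0$ and $\kappa$, with their first two derivatives, differ from the design by at most $\zeta$, while obeying the same smoothness and remainder bounds. An energy offset counts as a constant in $\Phi_0$. We use the true $v$ and $t_0$ in Eq.~\ref{ansatz} but keep the design $u$. The residual gains a term $O(\eps^2\zeta)$, and the error in Eq.~\ref{duhamel} becomes $O(\eps+\zeta/\eps)$.

\subsection*{Anomalous magnetic moment}

For $g\ne2$, $W$ is multiplied by $g/2$, and the phase in Eq.~\ref{WI} becomes $(g-1)\theta$. We tune this phase to $\pm\pi/2$ per unit and keep Eq.~\ref{tuning}. A $+$ unit at the entrance then contributes $\Sigma[{\bf Z}]$ with some ${\bf Z}=c_1\bm\xi+c_2\bm\eta$. A $-$ unit in the same place contributes $\Sigma[-{\bf Z}^\dagger]$. Moving on by one unit acts as $\hat T:(\bm\xi,\bm\eta)\mapsto(-\bm\eta,\bm\xi)$. The arguments of $\Sigma$ sum to
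$$
(++++):\ 2(c_1+ic_2)(\bm\xi-i\bm\eta),\qquad
(++--):\ {\bf Z}-{\bf Z}^\dagger+i\hat T({\bf Z}+{\bf Z}^\dagger).
$$
The first sum is again a Jaynes-Cummings coupling. The second is $i$ times a Hermitian vector, which a rotation in the $(\bm\xi,\bm\eta)$ plane makes proportional to $\bm\xi$. This rotation commutes with $\hat T$. Eqs.~\ref{cells} therefore keep their form up to such phases, and results (A) and (B) persist with $\alpha_0$ changed by a relative amount $O(g-2)$. The bounds (C) are stated for $g=2$.

\end{document}
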